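\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O^{*}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\title{A Fully Polynomial Approximation Scheme for Plateau's Problem\\ and for Minimum Cuts in Polyhedral Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A surface of least area can be found in polynomial time when it is confined to the faces of a given cell complex. We study the geometric problem, in which all surfaces are allowed. Given a closed polygon in $\RE^3$ with rational vertices and $\eps>0$, we compute an oriented polyhedral surface that spans the polygon and has area at most $1+\eps$ times the minimum. The running time is polynomial in $1/\eps$ and the bit length of the input. The result extends to hypersurfaces in every fixed dimension. It also extends to minimum cuts, and hence to maximum flow values, in polyhedral domains with piecewise constant capacities. Earlier methods use discretizations whose size can be exponential in the bit length. We avoid this by using anisotropic elements that stretch along the thin parts of the input.
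\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

Minimizing the area of a surface is one of the oldest problems in the calculus of variations. It has applications in computational topology~\cite{AHT,DH}, computer vision~\cite{BK}, geometry processing~\cite{WC}, and the study of continuous flows~\cite{Str,Mit}. The two basic forms are \emph{Plateau's problem}, where the boundary of the surface is prescribed, and the \emph{minimum cut problem}, where the surface must separate two terminals. The discrete versions of both are well understood. Much less is known about the complexity of the geometric versions.

We work in $\RE^d$ for a fixed $d\ge3$, and \emph{area} means $(d-1)$-dimensional measure. In Plateau's problem we are given a cycle $\Gamma$ that is a sum of oriented $(d-2)$-simplices with rational vertices. For $d=3$ this is a collection of closed polygons, which may be knotted or linked. We seek an oriented surface of least area with boundary $\Gamma$. Its topology is unrestricted, and area is counted with multiplicity. Formally, the optimum is the least mass of an integral current with boundary $\Gamma$~\cite{FF}.

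In the minimum cut problem we are given a domain $\Omega$ triangulated by rational $d$-simplices, each with a positive rational \emph{capacity}. Two disjoint sets of boundary facets form the \emph{source} and the \emph{sink}. A \emph{cut} is a set $G\subseteq\Omega$ of finite perimeter. Its cost is the capacity-weighted area of the interface between $G$ and $\Omega\setminus G$, of the part of the source not bordering $G$, and of the part of the sink bordering $G$. Between two simplices the smaller capacity applies.

The obstacle to a polynomial-time approximation scheme is thin geometry. A $1\times\delta$ rectangle is described by $O(\log(1/\delta))$ bits and spans area $\delta$. A uniform grid needs spacing below $\delta$ to see it, and a conforming mesh of well-shaped elements has $\Omega(1/\delta)$ elements~\cite{MV}. An input may contain many such ribbons, with different directions and widths, twisted around one another. In a domain, the analogous features are thin slabs and needles.

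Abdelkader and Mount~\cite{AM} met the same obstacle in nearest-neighbor searching among line segments. They replaced quadtree boxes by \emph{capsules}, which are relatives of Macbeath regions~\cite{Mac}. A capsule extends as far as it can in each direction without much changing the distance to any input object. Overlapping capsules have comparable shapes, and the number needed grows only logarithmically with the spread. We show that this idea also discretizes area. Throughout, $L$ is the bit length of the input and $0<\eps\le1$.

\begin{theorem}\label{thm:plateau}
Given a cycle $\Gamma$ in $\RE^d$ as above, one can compute in time polynomial in $L$ and $1/\eps$ an integer polyhedral $(d-1)$-chain with boundary $\Gamma$ whose area is at most $1+\eps$ times the minimum.
\end{theorem}

\begin{theorem}\label{thm:cut}
Given a capacitated polyhedral domain in $\RE^d$ with a source and a sink, one can compute in time polynomial in $L$ and $1/\eps$ a polyhedral cut whose cost is at most $1+\eps$ times the minimum. This cost approximates the value of the maximum flow within the same factor.
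\end{theorem}

Both algorithms are deterministic and work in the bit model. To our knowledge, neither problem was known to have such a scheme, even for $d=3$ and unit capacities.

The closest earlier work is Sullivan's thesis~\cite{Sul}. It approximates least-area hypersurfaces inside a fine complex that has faces in many directions, and it solves the discrete problem by network flow. Related discretizations appear in~\cite{KG,BK}. Parks~\cite{Par} and Parks and Pitts~\cite{PP} compute least-area hypersurfaces as level sets of functions of least gradient, and Wang and Chern~\cite{WC} solve a convex program on a grid. In all of these, the resolution needed for a given relative error depends on the geometry of the input. Dunfield and Hirani~\cite{DH} find a least-area spanning surface in polynomial time among those carried by a \emph{given} triangulation, when the ambient second homology vanishes. In general $3$-manifolds that problem is NP-hard~\cite{AHT}. Strang~\cite{Str} proved the continuous max-flow min-cut theorem, and Mitchell~\cite{Mit} gave polynomial algorithms for planar domains. Those rely on the fact that a planar cut is made of paths. Aspect ratios also enter the bounds of~\cite{ADMS,CCJV} for weighted shortest paths in three dimensions.

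A cover by capsules is not enough for our purposes. If two long thin elements approximate a surface independently, the patch needed to join the two approximations can have far more area than the surface itself. We therefore arrange the capsules in a common coordinate system. In these coordinates a short translation nearly preserves the area of every surface, and a uniform grid yields a mesh on which gradients are interpolated accurately.

Several ingredients are classical. We use cylindrical decompositions~\cite{Col} with bounded slopes, as in~\cite{Kur}, and the logarithmic coordinates of Hilbert geometry~\cite{Har}. We triangulate by staircases~\cite{Fre}, which satisfy an edge condition in the spirit of Jamet~\cite{Jam}. Geometric grading toward a boundary is standard in $hp$ finite elements~\cite{SSW}, and smoothing before interpolating is standard for total variation~\cite{WL,Bar}. What is new is a relative error bound on a mesh of polynomial size for arbitrary polyhedral input.

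Section~\ref{sec:energy} expresses both problems through one convex energy. Section~\ref{sec:capsules} constructs the coordinates and the capsules. Section~\ref{sec:scheme} gives the algorithm, and Section~\ref{sec:error} proves the error bound on which it rests.

%=======================================================================
\section{Surfaces as Level Sets}\label{sec:energy}
%=======================================================================

In this section we pass from surfaces to real-valued functions. An \emph{instance} consists of a set $\HH$ of $n$ rational hyperplanes and a nonempty set of bounded open $d$-cells of their arrangement, called \emph{active}. Each active cell $C$ has a rational weight $w_C>0$. Each facet $F$ of an active cell has a rational weight $w_F\ge0$, an integer \emph{offset} $k_F$, and a designated positive side.

A \emph{field} is a function $u$ of bounded variation on $\RE^d$ that vanishes outside the active cells. Let $u^+$ and $u^-$ be its traces on the two sides of a facet. Its \emph{energy} is
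\[
 E(u)=\sum_C w_C\,|Du|(C)+\sum_F w_F\int_F|u^+-u^--k_F|,
\]
where $|Du|(C)=\int_C|\nabla u|$ if $u$ is Lipschitz on $C$. Let $E^*$ be the infimum of $E$ over all fields.

We use two standard facts from~\cite[Chapter~3]{AFP}. The first is the coarea formula, which says that $|Du|(C)$ is the integral over $\theta\in\RE$ of the perimeter of $\{u>\theta\}$ in $C$. The second is that, on a bounded convex domain $C$, each function $u$ of bounded variation is the $L^1$ limit of functions $u_j$ smooth up to the boundary such that $|Du_j|(C)\to|Du|(C)$ and the traces converge in $L^1(\partial C)$.

\subsection{The Two Problems as Instances}

\paragraph{Plateau's problem.}
Let $T_0$ be the cone over $\Gamma$ from one of its vertices, with degenerate simplices discarded. Then $\partial T_0=\Gamma$. For each simplex of $T_0$, put into $\HH$ the hyperplane that it spans and $d$ further hyperplanes that cut the simplex out of its span. Add the facet hyperplanes of a cube that contains $\Gamma$ in its interior. The cells in the cube are active, all weights are $1$, and $k_F$ is the coefficient of $F$ in $T_0$.

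Nearest-point projection onto the cube does not increase mass, so it suffices to consider currents $T$ supported in the cube. Such a $T$ has boundary $\Gamma$ exactly when $T_0-T$ is the boundary of an integral $d$-current supported in the cube. These $d$-currents are the integer-valued fields $u$~\cite[Sections~4.1 and~4.5]{Fed}. With consistent orientations, the mass of $T$ is $E(u)$. If $u$ is constant on each of finitely many polytopes, then $T$ is a polyhedral chain.

\paragraph{Minimum cuts.}
Let $\HH$ consist of the hyperplanes spanned by the facets of the given simplices. The cells in $\Omega$ are active, with weights equal to their capacities. An interior facet receives the smaller adjacent capacity and offset $0$. A facet in the source or the sink receives the adjacent capacity, and its positive side faces $\Omega$. Its offset is $1$ in the source and $0$ in the sink. All other boundary facets have weight $0$. The cost of a cut $G$ is then the energy of its indicator function. Clamping a field to $[0,1]$ does not increase its energy.

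A \emph{flow} is a divergence-free vector field on $\Omega$ whose length is at most the capacity and whose normal component vanishes on the boundary outside the source and the sink. The maximum flux through the source equals $E^*$, by the usual duality argument~\cite{Str}. Indeed, $E^*$ is the distance, in a weighted $L^1$ space, from the pair $(0,k)$ to the subspace of pairs $(\nabla u,u^+-u^-)$ with $u$ smooth on each closed cell. Flows are the functionals of norm at most one that annihilate this subspace, so the Hahn--Banach theorem applies.

\medskip
Both reductions take polynomial time. From now on $L$ denotes the bit length of the instance, so $n\le L$.

\subsection{Bounded Fields}

Our mesh will stop refining at an exponentially small distance from the facets. To control the resulting error, we bound the oscillation of a field in terms of its energy.

\begin{lemma}\label{lem:bounded}
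There is $\Theta=2^{O(L)}$ with the following property. Let $u$ be a field with $E(u)>0$, and put $M=\Theta E(u)/\eps$. There are a field $u'$, Lipschitz on each cell, and a field $c$, constant on each cell, such that
\[
 E(u')\le(1+2\eps)E(u),\qquad |u'-c|\le M,\qquad |k_F-c^++c^-|\le M\ \text{ whenever } w_F>0 .
\]
\end{lemma}

\begin{proof}
Choose $u_1$, smooth on each closed cell, with $E(u_1)\le(1+\eps)E(u)$. Let $c$ be its mean on each cell, and put $f=u_1-c$ and $k'_F=k_F-c^++c^-$.

Suppose that an active cell $C$ has diameter $D$ and contains a ball of radius $r$ about $x_0$. The Poincar\'e inequality for convex domains~\cite{AD} gives $\int_C|f|\le\frac D2\int_C|\nabla f|$. The divergence theorem, applied to $|f|(x-x_0)$, then gives
\[
 r\int_{\partial C}|f|\le d\int_C|f|+D\int_C|\nabla f|\le(d+1)D\int_C|\nabla f|.
\]
We also have
\[
 \area(F)\,|k'_F|\le\int_F\bigl(|u_1^+-u_1^--k_F|+|f^+|+|f^-|\bigr).
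\]
All diameters, inradii, facet areas, and positive weights lie between $2^{-O(L)}$ and $2^{O(L)}$. Let $w_{\max}$ be the largest weight. For some $\Theta_1=2^{O(L)}$ with $\Theta_1\ge1$, we obtain
\[
 w_{\max}\sum_C\int_{\partial C}|f|\le\Theta_1E(u),\qquad |k'_F|\le\Theta_1E(u)\ \text{ whenever } w_F>0.
\]

Take $\Theta=2\Theta_1^2$, let $f'$ be $f$ clamped to $[-M,M]$, and put $u'=c+f'$. Clamping does not increase the cell terms. It changes a facet integrand $|f^+-f^--k'_F|$ only where $|f^+|$ or $|f^-|$ exceeds $M$. There it adds at most $2|k'_F|$, because $|f'^+-f'^-|\le|f^+-f^-|$. By Markov's inequality, the total increase is at most $2\Theta_1^2E(u)^2/M=\eps E(u)$.
\end{proof}

%=======================================================================
\section{Anisotropic Coordinates}\label{sec:capsules}
%=======================================================================

We now cut the active cells into blocks and give each block a chart. We write $\Os(f)$ for a quantity of absolute value at most $n^cf$, where $c$ depends only on $d$. In particular, this notation hides no dependence on the coordinates, the weights, or $\eps$.

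\subsection{Blocks}

For $y\in\RE^d$, write $y_{<i}=(y_1,\dots,y_{i-1})$.

\begin{lemma}\label{lem:blocks}
In polynomial time one can compute a rational matrix $A$ with $\det A=1$ and $\|A\|,\|A^{-1}\|=O(1)$, and a subdivision of the active cells into $\Os(1)$ \emph{blocks}, with the following properties.
\begin{enumerate}
\item[(i)] Each block has the form
\[
 \{Ay : a_i(y_{<i})<y_i<b_i(y_{<i})\text{ for }1\le i\le d\},
\]
where the $a_i$ and $b_i$ are rational affine functions with slopes $\Os(1)$.
\item[(ii)] Suppose that a facet $F$ of a block is given by $y_i=a_i$, and that another block lies on the other side. Then $F$ is the facet $y_i=b'_i$ of that block, and $a_j=a'_j$ and $b_j=b'_j$ on $F$ for all $j\ne i$. The same holds with $a$ and $b$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\HH_d=\HH$. Suppose that $\HH_i$ consists of $m$ hyperplanes in $\RE^i$, where $i\ge2$, and scale their normals $\nu$ so that $\|\nu\|_\infty=1$. Consider the vectors $v=(v',1)$ with $v'\in\{\frac1{2m},\frac2{2m},\dots,1\}^{i-1}$.

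If $|\nu_j|<1/(2i)$ for all $j<i$, then $|\langle\nu,v\rangle|\ge1/2$ for every such $v$. Otherwise $|\nu_j|\ge1/(2i)$ for some $j<i$. Along a grid line in direction $j$, consecutive values of $\langle\nu,v\rangle$ then differ by at least $1/(4im)$. So at most a $1/(2m)$ fraction of the vectors satisfy $|\langle\nu,v\rangle|<1/(8im)$. Hence some $v$ satisfies $|\langle\nu,v\rangle|\ge1/(8im)$ for all $m$ normals.

Apply the shear that makes $v$ the $i$th coordinate direction. Every member of $\HH_i$ becomes a graph over $\RE^{i-1}$ with slope $O(m)$. Let $\HH_{i-1}$ consist of the projections of the nonempty pairwise intersections of these graphs, and continue. Later shears change the slopes by only a constant factor, and $|\HH_i|\le n^{2^{d-i}}$. Let $A$ be the product of the shears.

Define cells in $\RE^1,\dots,\RE^d$ in turn. Over an open cell in $\RE^{i-1}$ the graphs of $\HH_i$ are disjoint, and they cut the cylinder over that cell into the cells of level $i$. The blocks are the level-$d$ cells that lie in active cells. They are bounded, which proves~(i).

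For (ii), let $C$ be the block, let $C_j$ be its cell of level $j$, and take $y$ in the relative interior of $F$. The other $2d-1$ inequalities of $C$ define hyperplanes different from that of $F$, so they are strict at $y$. Over $\overline{C_{j-1}}$, every graph of $\HH_j$ is either at most $a_j$ or at least $b_j$. Thus, for $j\ne i$, the projection of $y$ to $\RE^j$ lies on no graph of $\HH_j$.

It follows that the block $C'$ on the other side shares the levels below $i$ with $C$, has $b'_i=a_i$, and satisfies $a'_j<y_j<b'_j$ at $y$ for $j>i$. Since $a'_j<b_j$ at $y$, we have $a'_j\le a_j$ over $\overline{C_{j-1}}$. By symmetry, $a_j\le a'_j$ over $\overline{C'_{j-1}}$. By induction on $j$, these two closures share a facet, and on it $a_j=a'_j$. The same argument gives $b_j=b'_j$.
\end{proof}

A block inherits the weight of its cell. A block facet that lies in an original facet inherits its weight, offset, and positive side. A block facet that passes through an original cell $C$ receives weight $w_C$ and offset $0$. The energy of every field is unchanged.

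\subsection{Local Frames}

Fix a block $C$. Define a map $\Phi(t)=Ay(t)$ from $[0,1]^d$ onto $\overline C$, and \emph{widths} $h_i$, by
\[
 y_i(t)=(1-t_i)\,a_i(y_{<i}(t))+t_i\,b_i(y_{<i}(t)),\qquad h_i(t)=(b_i-a_i)(y_{<i}(t)).
\]
Both $\Phi$ and $h_i$ are \emph{multi-affine}, that is, affine in each $t_j$ separately. The width $h_i$ depends only on $t_{<i}$, and $0\le h_i\le R$ for some $R=2^{O(L)}$. The map $\Phi$ is a diffeomorphism from the open cube to $C$, although it may collapse parts of the boundary. By Lemma~\ref{lem:blocks}(ii), adjacent blocks parametrize their common facet in the same way.

\begin{lemma}\label{lem:frame}
We have $\partial\Phi/\partial t_i=h_i(t)\,e_i(t)$, where the matrix $B(t)$ with columns $e_i(t)$ is $A$ times a unit lower triangular matrix. The norms and Lipschitz constants of $B$ and $B^{-1}$ on $[0,1]^d$ are $\Os(1)$.
\end{lemma}

\begin{proof}
By the chain rule, $e_i=Af$, where $f_j=0$ for $j<i$, $f_i=1$, and
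\[
 f_j=\sum_{m<j}\bigl((1-t_j)\,\partial_ma_j+t_j\,\partial_mb_j\bigr)f_m\qquad\text{for } j>i.
\]
So the entries of $B$ are polynomials in $t$ of bounded degree with coefficients $\Os(1)$. Since $\det B=1$, the same holds for $B^{-1}$.
\end{proof}

All of the anisotropy is therefore carried by the scalars $h_i$, whose ratios may be arbitrarily large. The frame itself is well conditioned. Let $e_1^*,\dots,e_d^*$ be its dual basis.

\subsection{Capsules and Their Stability}

We introduce coordinates $s\in[-\infty,\infty]^d$ by $t_i=1/(1+e^{-s_i})$, and we regard every function of $t$ as a function of $s$. Put
\[
 \ell_i=h_i\,t_i(1-t_i),\qquad \pi_i=\prod_{m\ne i}\ell_m .
\]
Then $\partial\Phi/\partial s_i=\ell_ie_i$. The \emph{capsule} of radius $r$ about $\Phi(s)$ is the image of $\{s+z:\|z\|_\infty\le r\}$, where infinite coordinates stay fixed under addition. For small $r$ it resembles a parallelepiped with edges $2r\ell_ie_i$.

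If $u$ is Lipschitz on $C$ and $U=u\circ\Phi$, then a change of variables gives
\begin{equation}\label{eq:norm}
 \int_C|\nabla u|=\int_{\RE^d}N_s(\nabla U(s))\,ds,\qquad\text{where}\quad N_s(\zeta)=\Bigl|\sum_i\zeta_i\,\pi_i(s)\,e_i^*(s)\Bigr|.
\end{equation}
Taking inner products with the vectors $e_i$ shows that
\begin{equation}\label{eq:components}
 \sum_i|\zeta_i|\,\pi_i(s)=\Os(N_s(\zeta)).
\end{equation}
On a facet $s_i=\pm\infty$, the area element in the remaining coordinates is $\mu=\pi_i|e_i^*|$.

The next lemma plays the role that expansion-containment has in~\cite{AM}. Its first part applies to the widths, and also to the distance from any hyperplane of $\HH$, which is the defining property of a capsule.

\begin{lemma}[Stability]\label{lem:stable}
Let $s'=s+z$ with $\|z\|_\infty\le r\le1$.
\begin{enumerate}
\item[(i)] If $g$ is a nonnegative multi-affine function on $[0,1]^d$, or one of the $\ell_i$, then $e^{-dr}g(s)\le g(s')\le e^{dr}g(s)$.
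\item[(ii)] In the interior, $N_{s'}(\zeta)\le(1+\Os(r))N_s(\zeta)$ for all $\zeta$. On a facet, $\mu(s')\le(1+\Os(r))\mu(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of one coordinate, a nonnegative multi-affine function is $g=\alpha(1-t)+\beta t$ with $\alpha,\beta\ge0$. Thus $|dg/ds|=|\beta-\alpha|\,t(1-t)\le g$. The function $t(1-t)$ satisfies the same differential inequality, and $h_i$ does not depend on $t_i$. Changing one coordinate at a time proves~(i).

It follows that $\pi_i(s')=(1+O(r))\pi_i(s)$. By Lemma~\ref{lem:frame}, $|e_i^*(s')-e_i^*(s)|=\Os(r)$. The bound on $N$ now follows from~\eqref{eq:components}, and the bound on $\mu$ follows from $|e_i^*|\ge1/|e_i|$.
\end{proof}

%=======================================================================
\section{The Approximation Scheme}\label{sec:scheme}
%=======================================================================

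The algorithm builds a mesh from a grid in the coordinates $s$, minimizes the energy on the mesh by linear programming, and rounds the solution.

\subsection{The Mesh}

For positive integers $q$ and $J$, put $\gamma=\ln(1+1/q)$ and $\delta=e^{-J\gamma}$. In each coordinate of each block we use the grid values
\[
 -\infty,\ -J\gamma,\ (-J+1)\gamma,\ \dots,\ J\gamma,\ +\infty .
\]
The corresponding values of $t$ are rational numbers with $O(J\log(q+1))$ bits. The two unbounded intervals have length at most $\delta$ in $t$. The grid divides $[-\infty,\infty]^d$ into $(2J+2)^d$ \emph{boxes}. A \emph{monotone path} in a box runs from its lowest corner to its highest corner, using one edge in each direction.

\begin{lemma}\label{lem:mesh}
Each closed block has a triangulation whose $d$-simplices are spanned by the images of monotone paths in boxes. On a common facet, the triangulations of two blocks agree. The simplices in a facet are spanned by the images of monotone paths in the boxes of that facet.
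\end{lemma}

\begin{proof}
We proceed level by level in the coordinates $y$. Let $\tau$ be a simplex of level $i-1$ with vertices $p_0,\dots,p_{i-1}$ in lexicographic order. Let $f\le f'$ be the affine functions $(1-t)a_i+tb_i$ for two consecutive grid values of $t$. For $0\le j\le i$, let $f_j$ be the affine function on $\tau$ that equals $f$ at $p_0,\dots,p_{j-1}$ and equals $f'$ at the other vertices. Then $f'=f_0\ge\dots\ge f_i=f$. The region between $f_{j+1}$ and $f_j$ is the simplex with vertices
\[
 (p_0,f(p_0)),\ \dots,\ (p_j,f(p_j)),\ (p_j,f'(p_j)),\ \dots,\ (p_{i-1},f'(p_{i-1})).
\]
We omit it if $f(p_j)=f'(p_j)$.

This is the staircase triangulation of a prism. It inserts one step in direction $i$ into the path of $\tau$, and the vertices remain in lexicographic order. Its restriction over a face of $\tau$ is the same construction for that face, so the simplices form a complex. On a facet of the block, the construction uses only the restrictions of the functions $a_j$ and $b_j$. These agree for the two blocks by Lemma~\ref{lem:blocks}(ii).
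\end{proof}

A \emph{mesh field} is a field that is continuous on each block and affine on each simplex. It is specified by one value for each vertex of each block. Define
\[
 \widehat E(u)=\sum_\sigma w_\sigma\vol(\sigma)\,\bigl|\nabla u|_\sigma\bigr|
 +\sum_\tau w_\tau\,\frac{\area(\tau)}{d}\sum_{p\in\operatorname{vert}\tau}|u^+(p)-u^-(p)-k_\tau| .
\]
Here $\sigma$ ranges over the $d$-simplices and $\tau$ over the $(d-1)$-simplices in block facets, with inherited weights and offsets. By convexity, $E(u)\le\widehat E(u)$. The following lemma is proved in Section~\ref{sec:error}.

\begin{lemma}\label{lem:main}
One can choose $q=\Os(1/\eps^2)$ and $J=O(q(L+\log(1/\eps)))$ so that for every field $u$ there is a mesh field $\tilde u$ with $\widehat E(\tilde u)\le(1+\eps)E(u)$.
\end{lemma}

With these parameters, the mesh has $\Os\bigl((L+\log(1/\eps))^d/\eps^{2d}\bigr)$ simplices.

\begin{lemma}\label{lem:lp}
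In time polynomial in $L$ and $1/\eps$ one can compute a rational mesh field $u$ with $E(u)\le(1+\eps)^2E^*$. Moreover, $E^*$ is either $0$ or at least $2^{-\mathrm{poly}(L/\eps)}$.
\end{lemma}

\begin{proof}
Choose $O(\eps^{1-d})$ rational vectors $\nu$ such that $|g|\le\max_\nu\langle\nu,g\rangle\le(1+\eps)|g|$ for all $g\in\RE^d$. In $\widehat E$, replace the Euclidean norm by this maximum, and round each $\area(\tau)$ up to a rational number within a factor of $1+\eps$. Minimizing the result is a linear program of polynomial size. Its objective lies between $E$ and $(1+\eps)\widehat E$. By Lemma~\ref{lem:main}, its optimal value lies in $[E^*,(1+\eps)^2E^*]$. That value is a rational number of polynomial length, which gives the last assertion.
\end{proof}

\subsection{Extracting a Surface}

We first round a clamped field by the usual coarea argument.

\begin{lemma}\label{lem:round}
Let $u$ be a rational mesh field, and let $u'$ be $u$ clamped to $[\alpha,\beta]$, where $\alpha\le0\le\beta$ are integers. In time polynomial in the size of $u$, in $\beta-\alpha$, and in $1/\eps$, one can compute an integer-valued polyhedral field $v$ with values in $[\alpha,\beta]$ and $E(v)\le(1+\eps)^2E(u')$.
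\end{lemma}

\begin{proof}
For $0\le\theta<1$, put $v_\theta=\lfloor u'+\theta\rfloor$. For real $a,b$ and an integer $k$, we have
\[
 \int_0^1\bigl|\lfloor a+\theta\rfloor-\lfloor b+\theta\rfloor-k\bigr|\,d\theta=|a-b-k|.
\]
Together with the coarea formula, this gives $\int_0^1E(v_\theta)\,d\theta=E(u')$.

Apart from finitely many $\theta$, the energy $E(v_\theta)$ is a weighted sum of polynomially many areas. These are the areas of the cross-sections $\sigma\cap\{u=j-\theta\}$ for integers $\alpha<j\le\beta$, and of the parts of each $\tau$ on which $v_\theta^+$ and $v_\theta^-$ take given values. Each such polytope lies in a hyperplane of fixed direction. It is defined by $O(1)$ constraints whose right-hand sides are affine in $\theta$. Its area is therefore piecewise polynomial in $\theta$, of degree less than $d$, with $O(1)$ computable rational breakpoints.

On one of the intervals between consecutive breakpoints, the mean of $E(v_\theta)$ is at most $E(u')$. A nonnegative polynomial of degree less than $d$ on an interval has derivative at most a constant times its mean divided by the length of the interval. So one of $O(1/\eps)$ equally spaced interior points has value at most $1+\eps$ times the mean. We try these points in every interval, evaluate the energies within a factor of $1+\eps$, and keep the best.
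\end{proof}

For cuts we may clamp to $[0,1]$. For Plateau's problem the field could have exponentially many integer levels, so we show that polynomially many suffice.

\begin{lemma}\label{lem:clamp}
Consider an instance of Plateau's problem in which $T_0$ is a sum of $m\ge1$ oriented simplices, whose areas sum to $A_0$. Let $u$ be a mesh field, and let $u_j$ be $u$ clamped to $[-j,j]$. For every integer $K\ge0$ there is an integer $0\le j\le K$ with
\[
 E(u_j)\le E(u)+e^{-K/(2m)}\bigl(E(u)+A_0\bigr).
\]
\end{lemma}

\begin{proof}
Put $r_j=u-u_j$ and $P_j=|Dr_j|(\RE^d)$. All weights are $1$, so the triangle inequality gives $E(u_j)\le E(u)+P_j$ and $P_0\le E(u)+A_0$. It suffices to show that $E(u_j)>E(u)$ implies $P_{j+1}\le(1-\frac1{2m})P_j$.

Both $u_j$ and $r_j$ are nondecreasing functions of $u$. Hence $|\nabla u|=|\nabla u_j|+|\nabla r_j|$ almost everywhere, and on a facet the jumps $a=u_j^+-u_j^-$ and $b=r_j^+-r_j^-$ satisfy $ab\ge0$. For such numbers,
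\[
 |a+b-k|-|a-k|\ge|b|-2\min(|k|,|b|).
\]
Summing over the cells and facets gives
\[
 E(u)-E(u_j)\ge P_j-2\sum_F\int_F\min\bigl(|k_F|,|r_j^+-r_j^-|\bigr).
\]

Let $f=u_{j+1}-u_j$. Then $|f|=\min(1,|r_j|)$ and $|Df|(\RE^d)=P_j-P_{j+1}$. The integer $|k_F|$ is at most the number of simplices of $T_0$ that contain $F$. So the sum above is at most the sum, over the $m$ simplices, of the integral of $|f^+|+|f^-|$ over the simplex. Since $f$ has compact support, integration along the lines normal to a simplex bounds each of these integrals by $|Df|(\RE^d)$. Therefore
\[
 E(u)-E(u_j)\ge P_j-2m(P_j-P_{j+1}),
\]
and the implication follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:plateau} and~\ref{thm:cut}]
Compute $u$ by Lemma~\ref{lem:lp}. In both problems, $E^*$ is a lower bound on the optimum.

For a cut, apply Lemma~\ref{lem:round} with $[\alpha,\beta]=[0,1]$. The result is the indicator function of a polyhedral cut of cost at most $(1+\eps)^4E^*$. The maximum flow value is $E^*$.

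For Plateau's problem, suppose first that $E(u)=0$. Then $u$ is constant on each block and $E(\lfloor u\rfloor)=0$, so $\Gamma=0$ and we return the empty chain. Otherwise $E(u)\ge E^*\ge2^{-\mathrm{poly}(L/\eps)}$, while $A_0\le2^{O(L)}$. A polynomial value of $K$ in Lemma~\ref{lem:clamp} then gives some $j\le K$ with $E(u_j)\le(1+\eps)E(u)$. Apply Lemma~\ref{lem:round} for every $j\le K$ and keep the best field $v$, up to a factor of $1+\eps$. The chain $T_0-\partial v$ has boundary $\Gamma$ and area at most $(1+\eps)^6E^*$.

Dividing $\eps$ by a constant completes both proofs.
\end{proof}

%=======================================================================
\section{Error Bounds for Capsules}\label{sec:error}
%=======================================================================

It remains to prove Lemma~\ref{lem:main}. We average the field over capsules of radius $\eta$ and sample the average on the finer grid of step $\gamma$. Throughout, $\delta\le\gamma\le\eta\le n^{-c}$ for a sufficiently large constant $c$.

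For now, assume that $u$ is Lipschitz on each block, that $|u|\le M$, and that $|k_F|\le M$ whenever $w_F>0$. In this section the offsets need not be integers.

Let
\[
 \rho(z)=\prod_{i=1}^d\frac1\eta\max\Bigl(0,\,1-\frac{|z_i|}{\eta}\Bigr).
\]
This is a probability density. It is bounded by $\eta^{-d}$ and is $\eta^{-d-1}$-Lipschitz in each coordinate. On a block $C$, put $U=u\circ\Phi$ and define, for $s\in[-\infty,\infty]^d$,
\[
 V(s)=\int\rho(z)\,U(s+z)\,dz .
\]
The function $V$ is continuous, and $|V|\le M$. On $\RE^d$ we have $|\partial_iV|\le2M/\eta$.

Let $\tilde u$ be the mesh field that takes the value $V(s)$ at $\Phi(s)$ for each grid point $s$. We must check that this is well defined where $\Phi$ collapses. Suppose that $y(s)=y(s')$. We show by induction on $i$ that $y_i(s+z)=y_i(s'+z)$ for all $z$. If $h_i(s)>0$, then $s_i=s'_i$ and the claim follows. If $h_i(s)=0$, then $h_i$ also vanishes at both shifted points, by Lemma~\ref{lem:stable}(i), and $y_i=a_i(y_{<i})$ at both. Hence $V(s)=V(s')$.

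To measure the errors, define on $\RE^d$
\[
 W_i(s)=\eta^{-d}\int_{\|z\|_\infty\le2\eta}|\partial_iU(s+z)|\,dz,\qquad W=\sum_i\pi_iW_i .
\]

\begin{lemma}\label{lem:smooth}
On each block $C$ the following hold.
\begin{enumerate}
\item[(i)] $\int_{\RE^d}N_s(\nabla V)\le(1+\Os(\eta))\int_C|\nabla u|$ and $\int_{\RE^d}W=\Os\bigl(\int_C|\nabla u|\bigr)$.
\item[(ii)] Let $Q$ be a box that is bounded in every direction except possibly $i$. Let $\Delta_i$ be the increment of $V$ along an edge of $Q$ in direction $i$. Then $|\partial_iV|\le W_i$, and
\[
 \gamma^{d-1}\Delta_i=\int_Q\partial_iV+O(\gamma/\eta)\int_QW_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity and Lemma~\ref{lem:stable}(ii),
\[
 N_s(\nabla V(s))\le(1+\Os(\eta))\int\rho(z)\,N_{s+z}(\nabla U(s+z))\,dz.
\]
Integrating over $s$ and using~\eqref{eq:norm} gives the first bound in~(i). By Lemma~\ref{lem:stable}(i), we have $\int\pi_iW_i=O(\int\pi_i|\partial_iU|)$. The second bound then follows from~\eqref{eq:components}.

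Since $\partial_iV(s)=\int\rho(z)\,\partial_iU(s+z)\,dz$, the bounds on $\rho$ give $|\partial_iV|\le W_i$ and
\[
 |\partial_iV(s')-\partial_iV(s)|\le d(\gamma/\eta)\,W_i(s)\qquad\text{for }\|s'-s\|_\infty\le\gamma .
\]
For $s\in Q$, take $s'$ to be the point of the edge with $s'_i=s_i$. Integrating over $Q$ gives~(ii).
\end{proof}

Next we bound the contribution of one box. The point is that each edge of a monotone path measures one coordinate derivative, so an error in a long direction is never divided by the length of a short edge.

\begin{lemma}\label{lem:box}
The simplices $\sigma$ that arise from a box $Q$ satisfy
\[
 \sum_\sigma\int_\sigma|\nabla\tilde u|\le\int_Q\bigl(N_s(\nabla V)+\Os(\gamma/\eta)\,W\bigr)+\Os(\delta MR^{d-1}).
\]
\end{lemma}

\begin{proof}
Consider the monotone path of one simplex $\sigma$. Since $\Phi$ is affine in $t_i$, the path edge in direction $i$ maps to the vector $\lambda_i\tilde e_i$. Here $\tilde e_i$ is $e_i$ at the start of the edge, and $\lambda_i$ is $h_i$ there times the increment of $t_i$. Always $\lambda_i\le R$. If $Q$ is unbounded in direction $i$, then $\lambda_i\le\delta R$.

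The matrix with columns $\tilde e_i$ is $A$ times a unit lower triangular matrix with entries $\Os(1)$. Thus $\vol(\sigma)=\prod_i\lambda_i/d!$. Each $t_j$ varies by at most $\gamma$ on $Q$, so the dual basis satisfies $\tilde e_i^*=e_i^*(s)+\Os(\gamma)$ for every $s\in Q$. Let $\Delta_i$ be the increment of $V$ along the path edge in direction $i$, so that $|\Delta_i|\le2M$. Then $\nabla\tilde u=\sum_i(\Delta_i/\lambda_i)\tilde e_i^*$ on $\sigma$, and hence
\[
 d!\int_\sigma|\nabla\tilde u|=\Bigl|\sum_iX_i\Bigr|,\qquad\text{where}\quad X_i=\Delta_i\Bigl(\prod_{m\ne i}\lambda_m\Bigr)\tilde e_i^* .
\]
A box has at most $d!$ simplices. It therefore suffices to bound $|\sum_iX_i|$ by the right-hand side of the lemma.

\medskip\noindent\textbf{Case 1: $Q$ is bounded.}
By Lemma~\ref{lem:stable}(i), $\lambda_m=(1+O(\gamma))\gamma\ell_m(s)$ for every $s\in Q$. Lemma~\ref{lem:smooth}(ii) gives
\[
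 X_i=\int_Q\partial_iV\,\pi_i\,e_i^*+\Os(\gamma/\eta)\int_Q\pi_iW_i .
\]
Summing over $i$ and moving the norm inside the integral proves the bound.

\medskip\noindent\textbf{Case 2: $Q$ is unbounded in exactly one direction $i$.}
By symmetry, assume that this side is $[-\infty,-J\gamma]$, so that $t_i\le\delta$ on $Q$. For $j\ne i$, the term $X_j$ contains the factor $\lambda_i$, and so $|X_j|=\Os(\delta MR^{d-1})$.

To bound $X_i$, let $s^\circ$ be a corner of $Q$ with $s_i^\circ=-\infty$. Each width is affine in $t_i$, with values in $[0,R]$. On $Q$ we therefore have
\[
 (1-\delta)\,h_m|_{t_i=0}\le h_m\le h_m|_{t_i=0}+\delta R .
\]
By Lemma~\ref{lem:stable}(i), the upper bound gives $\lambda_m\le(1+O(\gamma))\gamma\ell_m(s^\circ)+\delta R$ for $m\ne i$. The lower bound gives $\pi_i(s^\circ)\le(1+O(\gamma))\pi_i(s)$ for every $s\in Q$. Using Lemma~\ref{lem:smooth}(ii), we obtain
\begin{align*}
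 |X_i|&\le(1+O(\gamma))\,\gamma^{d-1}|\Delta_i|\,\pi_i(s^\circ)\,|\tilde e_i^*|+\Os(\delta MR^{d-1})\\
 &\le\int_Q|\partial_iV|\,\pi_i\,|e_i^*|+\Os(\gamma/\eta)\int_QW+\Os(\delta MR^{d-1}).
\end{align*}
By the triangle inequality,
\[
 |\partial_iV|\,\pi_i\,|e_i^*|\le N_s(\nabla V)+\Os\Bigl(\sum_{j\ne i}\pi_j|\partial_jV|\Bigr).
\]
For $j\ne i$ we have $\pi_j\le R^{d-1}t_i(1-t_i)$, so $\int_Q\pi_j\le\delta\gamma^{d-1}R^{d-1}$. Since $|\partial_jV|\le2M/\eta$ and $\gamma^{d-1}\le\eta$, the last term integrates to $\Os(\delta MR^{d-1})$.

\medskip\noindent\textbf{Case 3: $Q$ is unbounded in at least two directions.}
Every product $\prod_{m\ne i}\lambda_m$ has a factor of at most $\delta R$. Hence $|X_i|=\Os(\delta MR^{d-1})$ for all $i$.
\end{proof}

The facet terms are simpler, since the two sides of a facet are averaged in the same way.

\begin{lemma}\label{lem:facet}
The contribution to $\widehat E(\tilde u)$ of a block facet $F$ with $w_F>0$ is at most $w_F$ times
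\[
 \bigl(1+\Os(\eta+\gamma/\eta)\bigr)\int_F|u^+-u^--k_F|+\Os(J^{d}\delta MR^{d-1}).
\]
\end{lemma}

\begin{proof}
Let $Y$ be $u^+-u^--k_F$, written in the $d-1$ coordinates $s$ of $F$. These coordinates are common to both sides, and $u=0$ on an inactive side. So the value of $\tilde u^+-\tilde u^--k_F$ at a grid point is the value of $\overline Y$, the average of $Y$ against the $(d-1)$-dimensional version of $\rho$. Put
\[
 W_Y(s)=\eta^{1-d}\int_{\|z\|_\infty\le2\eta}|Y(s+z)|\,dz .
\]
As in Lemma~\ref{lem:smooth}, stability of $\mu$ gives
\[
 \int|\overline Y|\,\mu\le(1+\Os(\eta))\int|Y|\,\mu\qquad\text{and}\qquad\int W_Y\,\mu=\Os\Bigl(\int|Y|\,\mu\Bigr).
\]

Consider a bounded box $Q$ of the facet and any $s\in Q$. Each corner $p$ satisfies $|\overline Y(p)|\le|\overline Y(s)|+O(\gamma/\eta)W_Y(s)$, and $|\overline Y(s)|\le W_Y(s)$. Each of the at most $(d-1)!$ simplices of $Q$ has path edges $\lambda_m\tilde e_m$ as in Case~1 above. Its area is therefore $(1+\Os(\gamma))\gamma^{d-1}\mu(s)/(d-1)!$. Averaging over $s\in Q$ shows that $Q$ contributes at most $w_F$ times
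\[
 \int_Q\bigl(|\overline Y|+\Os(\gamma/\eta)W_Y\bigr)\mu .
\]
A simplex from an unbounded box has area $\Os(\delta R^{d-1})$, and $|\overline Y|\le3M$. Summing over the boxes completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
If $E(u)=0$, then $u$ is constant on each block and we take $\tilde u=u$. Otherwise, take $u'$, $c$, and $M=\Theta E(u)/\eps$ from Lemma~\ref{lem:bounded}. Subtracting $c$ from a field and replacing each $k_F$ by $k_F-c^++c^-$ changes neither $E$ nor $\widehat E$. We may therefore apply the construction of this section to $u'-c$ and then add $c$ back.

There are $\Os(1)$ blocks, each with $(2J+2)^d$ boxes. Lemmas~\ref{lem:smooth}(i), \ref{lem:box}, and~\ref{lem:facet} give
\[
 \widehat E(\tilde u)\le\bigl(1+\Os(\eta+\gamma/\eta)\bigr)(1+2\eps)E(u)+\Os\bigl(J^d\delta\,w_{\max}R^{d-1}\Theta/\eps\bigr)E(u).
\]

Choose $\eta=\eps/n^{c_1}$ and $q=\lceil\eta^{-2}\rceil$ for a large constant $c_1$. Then $\gamma\le\eta^2$, and the first $\Os$ term is at most $\eps$. Choose $J=\lceil c_2\,q(L+\log(1/\eps))\rceil$ for a large constant $c_2$. Then
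\[
 \delta\le e^{-c_2(L+\log(1/\eps))/2},\qquad\text{while}\qquad J^dw_{\max}R^{d-1}\Theta/\eps\le c_2^d\,2^{O(L+\log(1/\eps))}.
\]
So $\delta\le\gamma$, and the second $\Os$ term is also at most $\eps$. Thus $\widehat E(\tilde u)\le(1+O(\eps))E(u)$, and the lemma follows after dividing $\eps$ by a constant.
\end{proof}

%=======================================================================
\section{Conclusions and Future Work}
%=======================================================================

Aligned anisotropic elements give fully polynomial approximation schemes for the oriented Plateau problem in codimension one and for minimum cuts in polyhedral domains. The mesh depends polynomially on the number of bits in the input, however thin its features are.

Several questions remain. The exponent of $n$ is exponential in $d$ and is large already for $d=3$. The quadratic cover of~\cite{AM} suggests that much smaller meshes exist for polygons. We do not know whether the number of triangles in a near-optimal spanning surface can be bounded by a polynomial in the number of edges and $1/\eps$ alone. Our algorithm gives the value of a maximum flow but does not construct the flow. Finally, the rounding step uses both orientability and codimension one, so the method does not cover unoriented surfaces, spanning disks, or integral currents of higher codimension.

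\end{document}
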